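\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{q}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\I{\mathcal{I}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\ex{\mathrm{ex}}

\title{Sharper Tur\'an and Ramsey Bounds for Subcube Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Markstr\"om asked two extremal questions about subcubes of $\{0,1\}^d$. How many pairs among $n$ subcubes can meet if no point is covered more than $r$ times? What is the least number $R_d(k,l)$ of subcubes which forces either $k$ with a common point or $l$ which are pairwise disjoint?

For fixed $r$ we answer the first question asymptotically for all $n$ outside finitely many windows of bounded ratio, and we find the order of the second term. Let $t_k$ denote the Tur\'an number, where $2\leq k<r$. Between about $2^{d/(k+1)}$ and $2^{d/k}$ the answer is $t_k(n)+\Theta(2^d/n^{k-1})$. Between about $2^{d-d/k}$ and $2^{d-d/(k+1)}$ it is $t_k(r)2^d+\Theta(n^{1+1/k})$. Both conjectures of Johnson and Markstr\"om on the extremal graphs fail for every $r\geq3$.

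For the second question let $2^s<l\leq2^{s+1}$ and let $k$ be large. We show that the exponent of $d$ in $R_d(k,l)/k$ is greater than $s-1$ and at most $s$, and that it equals $s$ for $3\leq l\leq8$ and $14\leq l\leq16$. The main tool is a sharp bound on the number of pairwise disjoint subcubes which share few fixed coordinates.
\end{abstract}

\section{Introduction}

A subcube of $Q_d=\{0,1\}^d$ is obtained by prescribing the values of some of the coordinates. Two subcubes are disjoint exactly when they prescribe different values for some coordinate, so pairwise intersecting subcubes have a common point (the Helly property). Motivated by a model of agreement on $d$ binary issues, Johnson and Markstr\"om \cite{JM} studied the set $\I(n,d)$ of intersection graphs of $n$ subcubes of $Q_d$. These are the complements of the graphs whose edges can be covered by $d$ bicliques. A random model was later analysed by Falgas-Ravry and Markstr\"om \cite{FM}. We return to the two extremal problems of \cite{JM}.

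The Tur\'an problem is to find $\ex(n,d,r)$, the largest number of edges in a $K_{r+1}$-free graph in $\I(n,d)$, where $n\leq r2^d$. The main theorem of \cite{JM} says that for $2\leq k<r$ the extremal edge density is $1-1/k+o(1)$ when $2^{d/(k+1)}\ll n\leq k2^{\lfloor d/k\rfloor}$. For $2^{d/2}\ll n\ll2^{d-d/r}$ the bounds in \cite{JM} differ by a constant factor, and we know of no later improvement. In Section 2 we close this gap and find the order of the second term in both ranges.

The Ramsey problem is to find $R_d(k,l)$, the least $n$ such that every graph in $\I(n,d)$ contains $K_k$ or $\overline K_l$. For fixed $l\geq3$ and large $k$, the bounds of \cite{JM} place $R_d(k,l)/k$ between $d^{(l-1)/(l+1)-o(1)}$ and $2d^{l-2}$. The lower bound comes from ordinary Ramsey graphs. Brada\v c's recent theorem \cite{B} raises it to $d^{1-1/(l-1)-o(1)}$, which is the limit of that method.

Two results from other areas give more, although neither was stated for this problem. Let $2^s<l\leq2^{s+1}$. A theorem of Alon, Hanneke, Holzman and Moran \cite{AHHM} on partial concept classes implies that the exponent of $d$ is at most $s$. A construction of Mubayi and Verstra\"ete \cite{MV} shows that it is $1$ when $l=3$. The product of $j$ copies of their construction gives exponent $j$ once $l$ reaches the $j$-colour Ramsey number of the triangle. This settles $l=3,4,6,7,8$, but gives at most $s-1$ for every other $l$. In Section 4 we beat $s-1$ for every $l$, and we reach $s$ for $l=5,14,15,16$. The general bound rests on an inequality for disjoint subcubes which is proved in Section 3. What remains open is described in Section 5.

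Families $(A_u)_{u\in U}$ of subcubes may have repeated members. We write $F(u)$ for the set of fixed coordinates of $A_u$ and $S(u)=[d]\setminus F(u)$ for its set of free coordinates. The balanced complete $k$-partite graph on $n$ vertices has $t_k(n)$ edges. Logarithms are to base 2, and implied constants may depend on $r$ or $l$.

\section{Tur\'an problems}

We recall three facts from \cite{JM}. The function $\ex(n,d,r)$ is non-decreasing in $n$. It equals $t_r(n)$ for $n\leq r2^{\lfloor d/r\rfloor}$, and it equals $\binom r22^d$ for $n\geq r2^{d-\lfloor d/r\rfloor}$. We deal with the values of $n$ in between, starting with the smaller ones.

\begin{theorem}\label{small:thm}
Fix $2\leq k<r$. If $d$ is large and $2^{d/(k+1)}\leq n\leq k2^{\lfloor d/k\rfloor}$ then
\[
\ex(n,d,r)=t_k(n)+\Theta\left(2^d/n^{k-1}\right).
\]
\end{theorem}

So in this range the density tends to $1-1/k$ if and only if $n/2^{d/(k+1)}\to\infty$. For the upper bound we count cliques as in \cite{JM}, using the following form of the Moon--Moser inequality (see \cite{LS}).

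\begin{theorem}\label{MM:thm}
A graph with $n$ vertices and $(1-1/x)n^2/2$ edges, where $x\geq k$ is real, has at least $\frac{n^{k+1}}{(k+1)!}\prod_{i=1}^k(1-i/x)$ copies of $K_{k+1}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{small:thm}]
Let $G\in\I(n,d)$ be $K_{r+1}$-free with $(1-1/k)n^2/2+q$ edges, where $q>0$. By the Helly property $G$ has at most $\binom r{k+1}2^d$ copies of $K_{k+1}$. In Theorem \ref{MM:thm} the last factor of the product is $2kq/n^2$ and the others are at least $1/k$. Hence $q=O(2^d/n^{k-1})$. Since $t_k(n)=(1-1/k)n^2/2-O(1)$, the upper bound follows.

For the lower bound put $a=\lceil\log(n/k)\rceil$, so that $ka\leq d$ and $2^a\leq n$. Partition $[d]$ into $k$ sets of size $a$ and one of size $d-ka$. The subcubes with these fixed sets form a complete $(k+1)$-partite graph. Keep
\[
b=\min\{2^{d-ka},\lfloor n/(k+1)\rfloor\}=\Omega(2^d/n^k)
\]
vertices of the last class, and $n-b$ vertices spread evenly over the others. As $t_k(m)-t_k(m-1)\leq(1-1/k)m$ for all $m$, the number of edges is
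\[
t_k(n-b)+b(n-b)\geq t_k(n)+b\left(\frac nk-b\right)\geq t_k(n)+\frac{bn}{k(k+1)}.\qedhere
\]
\end{proof}

For larger $n$ the best upper bound in \cite{JM} is $\binom r22^d$. We replace it with the following.

\begin{theorem}\label{large:thm}
Let $2\leq k<r$. For all $d$ and all $n\leq r2^d$,
\begin{equation}\label{upper:eq}
\ex(n,d,r)\leq t_k(r)2^d+\binom r{k+1}\left(\frac nr\right)^{1+1/k}.
\end{equation}
Moreover, if $10r2^{d-d/k}\leq n\leq r2^{d-d/(k+1)}$ then
\[
\ex(n,d,r)=t_k(r)2^d+\Theta\left(n^{1+1/k}\right).
\]
\end{theorem}

Equality holds in (\ref{upper:eq}) when $k=r-1$, $r\mid d$ and $n=r2^{d-d/r}$. Together with the facts recalled above, Theorems \ref{small:thm} and \ref{large:thm} determine $\ex(n,d,r)$ asymptotically unless $n$ is within a constant factor of $2^{d/k}$ or $2^{d-d/k}$ for some $2\leq k\leq r$.

The exponent $1+1/k$ is that of the joints problem. As in the work of Yu and Zhao \cite{YZ} on joints, we prove an inequality with adjustable weights and then balance them.

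\begin{proof}
Let $G$ be the intersection graph of $(A_u)_{u\in U}$, where $|U|=n$ and each set $U_x=\{u:x\in A_u\}$ has size at most $r$. If $|U_x|\leq k$ for all $x$ then $e(G)\leq\binom k22^d\leq t_k(r)2^d$, so assume otherwise. Put $B=\binom r{k+1}$.

Let $\mu$ be a strictly positive probability measure on $Q_d$. Write $\mu_j(x)$ for the conditional probability that coordinate $j$ is $x_j$, given that the earlier coordinates are $x_1,\dots,x_{j-1}$. If $A$ is a subcube with free set $S$ then
\[
\sum_{x\in A}\prod_{j\in S}\mu_j(x)=1,
\]
as one sees by summing over the free coordinates from last to first. For $u,v\in U_x$ define
\[
w_u(x)=\prod_{j\in S(u)}\mu_j(x),\qquad w_{uv}(x)=\prod_{j\in S(u)\cap S(v)}\mu_j(x),
\]
and put $\nu(x)=\sum_{u\in U_x}w_u(x)$. Applying the identity to each $A_u$ and each non-empty $A_u\cap A_v$ gives
\[
n=\sum_x\nu(x),\qquad e(G)=\sum_x\sum_{\{u,v\}\subseteq U_x}w_{uv}(x).
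\]
Now let
\[
\delta(x)=\sum_{\substack{K\subseteq U_x\\|K|=k+1}}\ \prod_{\{u,v\}\subseteq K}w_{uv}(x),\qquad E=\sum_x\delta(x),
\]
so that $\delta(x)\leq B$ and $E>0$. By Tur\'an's theorem, the number of edges of a graph on $U_x$ is at most $t_k(r)$ plus its number of copies of $K_{k+1}$. Apply this to the random graph with independent edge probabilities $w_{uv}(x)$, take expectations and sum over $x$. This gives $e(G)\leq t_k(r)2^d+E$, whatever $\mu$ is.

If coordinate $j$ is free in $a$ members of $K$, then $\mu_j(x)$ occurs $1+\binom a2\geq a$ times in $\mu(x)\prod_{\{u,v\}\subseteq K}w_{uv}(x)$. So this product is at most $\prod_{u\in K}w_u(x)$. Summing over $K$ and using Maclaurin's inequality,
\[
\mu(x)\delta(x)\leq B(\nu(x)/r)^{k+1}.
\]

We now choose $\mu$. For $0<\epsilon<1$, the map $\mu\mapsto(1-\epsilon)\delta/E+\epsilon2^{-d}$ sends the set of probability measures with all values at least $\epsilon2^{-d}$ continuously into itself. By Brouwer's theorem it has a fixed point. For this $\mu$,
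\[
\left(\frac{\nu(x)}r\right)^{k+1}\geq\frac{(1-\epsilon)\delta(x)^2}{BE}\geq\frac{(1-\epsilon)\delta(x)^{k+1}}{B^kE}.
\]
Taking roots and summing over $x$ gives $(n/r)^{k+1}\geq(1-\epsilon)(E/B)^k$. Since $\epsilon$ is arbitrary, (\ref{upper:eq}) follows.

For the lower bound write $r=r_1+\dots+r_k$ with the $r_i$ as equal as possible. In a cube of dimension $D$ choose disjoint sets $P_1,\dots,P_k$ of $\lfloor D/k\rfloor$ coordinates, and take $r_i$ copies of every subcube with free set $P_i$. Call this family $\mathcal C_k$. It covers each point $r$ times and has at most $2r2^{D-D/k}$ members. Members of different classes share at most one point, so there are at least $t_k(r)2^D$ intersecting pairs.

Let $D$ be the largest integer with $2^{D}\leq(n/4r)^{1+1/k}$; then $0\leq D<d$. Partition $Q_d$ into subcubes of dimensions $d-1,d-2,\dots,D,D$. Use $\mathcal C_{k+1}$ in the last of these and $\mathcal C_k$ in the others. The number of subcubes used is at most
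\[
\frac n2+2r2^{d-d/k}\sum_{i\geq1}2^{-i/2}\leq n.
\]
Since $t_{k+1}(r)>t_k(r)$ there are at least $t_k(r)2^d+2^D$ edges. Monotonicity in $n$ completes the proof.
\end{proof}

Conjecture 5 of \cite{JM} says that for $n\leq2^{d/2+1}+r-2$ some extremal graph is a subgraph of the graph formed by the subcubes whose fixed sets are the parts of a partition of $[d]$ into $r$ sets. Conjecture 11 concerns larger $n$. There the free sets form a partition into at most $r$ sets, and each remaining class is a copy of $Q_d$.

\begin{theorem}
Both conjectures are false for every $r\geq3$.
\end{theorem}

\begin{proof}
Let $d=3a+1$ and $N=2^a$. Fixed sets of sizes $a,a,a+1$ give $K_{N,N,2N}$, which has $5N^2$ edges. Split $\lfloor N/20\rfloor$ members of the first class in half along a coordinate fixed by the second class. Each split adds one vertex and $2N$ edges. We obtain a $K_4$-free graph with $n=(4.05+o(1))N$ vertices and $(5.1+o(1))N^2$ edges.

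Compare this with a graph of the first conjectured form, where the parts of $[d]$ have sizes $d_1\geq\dots\geq d_r$. The classes after the third hold at most $r2^{d/4}=o(N)$ vertices. If $d_3\geq a$ there are at most $(5+o(1))N^2$ edges. Otherwise the third class has at most $N/2$ vertices, and the number of edges is at most $\frac N2(n-\frac N2)+\frac14(n-\frac N2)^2+o(N^2)<5N^2$.

For the second conjecture take $n=\lfloor2^{3d/5}\rfloor$. By Theorem \ref{large:thm} we have $\ex(n,d,r)=(\lfloor r^2/4\rfloor+o(1))2^d$. In a graph of the conjectured form, the copies of $Q_d$ and the subcubes of dimension at most $d/3$ lie in $O(n2^{d/3})=o(2^d)$ edges. At most two classes remain, and they span at most $2^d$ edges.
\end{proof}

\section{Disjoint subcubes sharing few coordinates}

By volume, there are at most $2^s$ pairwise disjoint subcubes of codimension at most $s$. In this section we reach the same conclusion from a much weaker hypothesis. For $W\subseteq U$ let
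\[
c(W)=\sum_{u\in W}|F(u)|-\Big|\bigcup_{u\in W}F(u)\Big|.
\]
This is the number of repetitions which occur when the fixed sets are listed one after another. Call the family \emph{$s$-sparse} if $c(W)\leq s(|W|-1)$ for every non-empty $W\subseteq U$.

\begin{theorem}\label{sparse:thm}
Let $s\geq0$ be an integer. An $s$-sparse family of pairwise disjoint subcubes has at most $2^s$ members.
\end{theorem}

The points of $Q_s$ show that this is sharp. We will prove it for affine subspaces over $\F_2$. For a family $(L_u)_{u\in U}$ of subspaces of a vector space put
\[
L_W=\sum_{u\in W}L_u,\qquad c(W)=\sum_{u\in W}\dim L_u-\dim L_W,
\]
and define $s$-sparse as before. When $L_u$ is spanned by the coordinates in $F(u)$ the two definitions agree. For any $W$ and $T$ we have
\begin{equation}\label{super:eq}
c(W\cup T)+c(W\cap T)-c(W)-c(T)=\dim(L_W\cap L_T)-\dim L_{W\cap T}\geq0.
\end{equation}

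We need the following part of Lov\'asz's theorem on generic hyperplane sections \cite{L}. We include a proof which is valid in every characteristic.

\begin{lemma}\label{generic:lem}
Let $(L_u)_{u\in W}$ be non-zero subspaces of $K^N$. Extend scalars to the rational function field $K(y_1,\dots,y_N)$, and put $\phi(z)=\sum_iy_iz_i$ and $L'_u=L_u\cap\ker\phi$. Then $W$ has a partition into sets $W_i$ such that $\dim L'_W=\sum_i(\dim L_{W_i}-1)$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Each $L'_u$ has codimension 1 in $L_u$. If their sum is direct, use the partition into singletons. Otherwise take a relation $\sum_{u\in C}z_u=0$ with $0\neq z_u\in L'_u$ and with $C\neq\emptyset$ minimal. Up to scaling this is the only relation among the $z_u$. So the columns of the matrix with rows $z_u$ span all vectors indexed by $C$ with sum zero.

The derivation $\partial_i=\partial/\partial y_i$ preserves each $L_u$, since $L_u$ is defined over $K$. Also $\sum_{u\in C}\partial_iz_u=0$ and $\phi(\partial_iz_u)=-(z_u)_i$. Take linear combinations of these relations. For distinct $a,b\in C$ we get $\sum_{u\in C}x_u=0$ with $x_u\in L_u$, where $\phi(x_a)=1$, $\phi(x_b)=-1$ and all other $\phi(x_u)$ vanish. Hence $L_b\subseteq L_a+L'_C$. It follows that $L'_C$ has codimension 1 in $L_C$, so $L'_C=L_C\cap\ker\phi$. Replace the spaces indexed by $C$ with the single space $L_C$ and apply the induction hypothesis.
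\end{proof}

There are no generic hyperplanes over $\F_2$, but the exterior algebra lets us use them to count vectors there.

\begin{lemma}\label{overlap:lem}
If $(L_u)_{u\in U}$ is a non-empty $s$-sparse family of subspaces of $\F_2^N$, each of dimension at least $s$, then
\[
\sum_u|L_u|-\Big|\bigcup_uL_u\Big|\leq2^s(|U|-1).
\]
\end{lemma}

\begin{proof}
Let $\Lambda L$ be the exterior algebra of $L$, regarded as a subalgebra of that of the ambient space. We first show by induction on $s$ that, for such a family over any field,
\[
\Delta:=\sum_u2^{\dim L_u}-\dim\sum_u\Lambda L_u\leq2^s(|U|-1).
\]
If $s=0$ the sum of the $L_u$ is direct and $\Delta=|U|-1$. If $s\geq1$, form the spaces $L'_u$ of Lemma \ref{generic:lem}; extending scalars changes no dimension. Write $c'$ and $\Delta'$ for the quantities belonging to the new family. It is $(s-1)$-sparse, because
\[
c'(W)=\sum_i\big(c(W_i)-|W_i|+1\big)\leq(s-1)(|W|-1).
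\]
Contraction with $\phi$ maps $\sum_u\Lambda L_u$ onto its subspace $\sum_u\Lambda L'_u$, and vanishes on that subspace. So $\dim\sum_u\Lambda L_u\geq2\dim\sum_u\Lambda L'_u$ and $\Delta\leq2\Delta'$, as required.

It remains to show that $|\bigcup_uL_u|\geq\dim\sum_u\Lambda L_u$ over $\F_2$. We have $\Lambda\F_2^N=\F_2[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$. The elements $[\xi]=\prod_{i:\xi_i=1}(1+z_i)$, for $\xi\in\F_2^N$, form a basis of this algebra and satisfy $[\xi][\eta]=[\xi+\eta]$. Let $Y$ be the span of the $[\xi]$ with $\xi\in\bigcup_uL_u$. If $\xi_1,\dots,\xi_j\in L_u$ are independent, then $\prod_i(1+[\xi_i])$ lies in $Y$ and its homogeneous part of lowest degree is $\xi_1\wedge\dots\wedge\xi_j$. The lowest-degree parts of the elements of $Y$ span a space of dimension $\dim Y=|\bigcup_uL_u|$, and we have just seen that this space contains every $\Lambda L_u$.
\end{proof}

In an $s$-sparse family, call a non-empty set $W$ \emph{tight} if $c(W)=s(|W|-1)$. Singletons are tight. By (\ref{super:eq}), if tight sets $W$ and $T$ meet, then $W\cup T$ and $W\cap T$ are tight and $L_W\cap L_T=L_{W\cap T}$. Call a vector $\xi$ \emph{exposed} if there is an $h\in U$ such that $\xi\in L_h$ but $\xi\notin L_W$ for every tight $W$ not containing $h$.

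\begin{lemma}\label{exposed:lem}
Let $(L_u)_{u\in U}$ be a non-empty $s$-sparse family of subspaces of $\F_2^N$, each of dimension at least $s+1$. Then there are at least $2^{s+1}$ exposed vectors. For each tight $T\neq U$, at least $2^s$ of them lie outside $L_T$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being clear. For $|U|\geq2$ let $T_1,\dots,T_p$ be the maximal tight proper subsets of $U$. They cover $U$, so $p\geq2$. For the second assertion we may assume that $T=T_1$.

Suppose first that the $T_i$ are pairwise disjoint. The family $(L_{T_i})$ is $s$-sparse, since its value of $c$ on $J\subseteq[p]$ is $c(\bigcup_{i\in J}T_i)-\sum_{i\in J}c(T_i)\leq s(|J|-1)$. Let $b_i$ be the number of vectors of $L_{T_i}$ which also lie in some other $L_{T_j}$. A vector which is exposed for the subfamily $T_i$ and lies in no other $L_{T_j}$ is exposed for $U$. By induction there are at least $2^{s+1}-b_i$ such vectors.

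Let $m(\xi)$ be the number of $i$ with $\xi\in L_{T_i}$, and let $m'(\xi)$ be the number of these with $i\geq2$. Write $x_+=\max\{x,0\}$. The vector $\xi$ contributes at most $2(m(\xi)-1)_+$ to $\sum_ib_i$, and at most $(m(\xi)-1)_++(m'(\xi)-1)_+$ to $\sum_{i\geq2}b_i$. So Lemma \ref{overlap:lem} gives
\[
\sum_ib_i\leq2^{s+1}(p-1),\qquad\sum_{i\geq2}b_i\leq2^s(2p-3).
\]
Summing $2^{s+1}-b_i$ over all $i$, and then over $i\geq2$, proves both assertions.

Now suppose that two of the $T_i$ meet. Their union is $U$ by maximality, so $T_1$ meets some other $T_i$, say $T_2$. Then $T_1\cup T_2=U$, the set $I=T_1\cap T_2$ is tight, and $L_{T_1}\cap L_{T_2}=L_I$. By induction at least $2^s$ vectors outside $L_I$ are exposed for $T_2$. Let $\xi$ be one of them, with witness $h\in T_2$. Then $\xi\notin L_{T_1}$. Let $W$ be a tight set not containing $h$. Either $W\subseteq T_1$, or $W\cap T_2$ is tight and $L_W\cap L_{T_2}=L_{W\cap T_2}$. In both cases $\xi\notin L_W$, so $\xi$ is exposed for $U$. This gives $2^s$ exposed vectors outside $L_{T_1}$. Exchanging $T_1$ and $T_2$ gives $2^s$ more inside it.
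\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse:thm}]
Let $X$ be a finite affine space over $\F_2$, and let $V$ be the space of affine functions $X\to\F_2$ modulo constants. Given a non-empty affine subspace $A_u$, let $L_u\subseteq V$ consist of the functions which are constant on it. Thus $\dim L_u$ is the codimension of $A_u$.

Call $f:X\to\mathbb Z$ \emph{admissible} if it is an integer combination of indicator functions of affine subspaces of codimension at most $s$. Let $\lambda(f)$ be $2^s$ times the mean of $f$. If $f$ is admissible then $\lambda(f)$ is an integer, and the restriction of $f$ to a hyperplane is again admissible. We prove the following statement, from which the theorem follows on taking $f=1$.
\begin{quote}
If $(L_u)_{u\in U}$ is $s$-sparse, $f$ is admissible and $f\geq\sum_u\mathbf 1_{A_u}$, then $\lambda(f)\geq|U|$.
\end{quote}

We use induction on $\dim X+|U|$. The case $U=\emptyset$ is trivial. If some $A_u$ has codimension at most $s$, delete it and subtract $\mathbf 1_{A_u}$ from $f$. This lowers $\lambda$ by at least 1 and we are done.

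Otherwise Lemma \ref{exposed:lem} gives a non-zero exposed vector $\xi$, with witness $h$. Its level sets are hyperplanes $X_0\supseteq A_h$ and $X_1$. For $u\neq h$ we have $\xi\notin L_u$, so $A_u$ meets both hyperplanes and keeps its codimension in each. Restricting to either hyperplane replaces each $L_W$ by its image in $V/\langle\xi\rangle$. If $h\notin W$, this raises $c(W)$ by 1 when $\xi\in L_W$ and leaves it unchanged otherwise. By the choice of $\xi$, no tight set is affected. If $h\in W$ then $c(W)$ is unchanged in $X_0$, since $\dim L_h$ and $\dim L_W$ both fall by 1.

So we have $s$-sparse families indexed by $U$ in $X_0$ and by $U\setminus\{h\}$ in $X_1$. By induction
\[
\lambda(f)=\tfrac12\big(\lambda(f|_{X_0})+\lambda(f|_{X_1})\big)\geq|U|-\tfrac12.
\]
Since $\lambda(f)$ is an integer, $\lambda(f)\geq|U|$.
\end{proof}

\begin{cor}\label{dense:cor}
Any $l>2^s$ pairwise disjoint subcubes contain a subfamily $W$ with $|W|\geq2$ and
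\[
c(W)\geq\left(s+\frac{l-2^s}{l-1}\right)(|W|-1).
\]
\end{cor}

\begin{proof}
Put $g(W)=c(W)-s(|W|-1)$, which vanishes on singletons. It is enough to partition the family into sets $W_i$ with $\sum_ig(W_i)\geq l-2^s$, since $\sum_i(|W_i|-1)\leq l-1$. We find such a partition by induction on $l$, using singletons when $l\leq2^s$.

For $l>2^s$, Theorem \ref{sparse:thm} gives a minimal non-empty $W$ with $g(W)\geq1$. Delete one member of $W$ and partition the rest of the family by induction. Now merge $W$ with the parts which it meets, one at a time. Each $W\cap W_i$ involved is a non-empty proper subset of $W$, so $g(W\cap W_i)\leq0$. By (\ref{super:eq}) the sum of $g$ over the parts rises by at least $g(W)\geq1$.
\end{proof}

\section{Ramsey problems}

Throughout this section $l\geq3$ is fixed, $s$ is defined by $2^s<l\leq2^{s+1}$, and $d$ is large.

\begin{theorem}\label{Rkl:thm}
There is a constant $c_l>0$ such that for all $k\geq d$,
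\[
\frac{c_l\,d^{\,s-\frac{2^s-1}{l-1}}}{(\log d)^{2s+2}}\,k\leq R_d(k,l)\leq(k-1)\sum_{i=0}^s\binom di+1.
\]
\end{theorem}

The two exponents always differ by less than 1. For some $l$ we can remove the gap.

\begin{theorem}\label{exact:thm}
Suppose that $3\leq l\leq8$ and $k\geq d$, or that $14\leq l\leq16$ and $k\geq d^2$. Then
\[
R_d(k,l)\geq kd^{\,s}2^{-O(\sqrt{\log d\log\log d})},
\]
and so $R_d(k,l)=kd^{\,s-o(1)}$.
\end{theorem}

As explained in the introduction, the upper bound is essentially that of \cite{AHHM}, and the new cases of Theorem \ref{exact:thm} are $l=5,14,15,16$.

For the lower bounds we choose the fixed sets first. Call a family of subsets of $[d]$ \emph{$l$-safe} if no $l$ of its members are the fixed sets of pairwise disjoint subcubes. We then choose the values at random. This is the random bipartition argument used in \cite{MV}.

\begin{lemma}\label{signs:lem}
If there is an $l$-safe family of $n$ sets of size $t$ in $[d]$, where $n\leq2^t$ and $d\geq4$, then $R_d(k,l)>n\lfloor k/d\rfloor$.
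\end{lemma}

\begin{proof}
Turn each set into a subcube by choosing all values independently and uniformly. The probability that some point lies in $d$ of the subcubes is at most $2^d\binom nd2^{-td}\leq2^d/d!<1$. Fix a choice with no such point, and take $\lfloor k/d\rfloor$ copies of each subcube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rkl:thm}]
For the lower bound put
\[
\gamma=s+\frac{l-2^s}{l-1},\quad t=\lceil\gamma\log d\rceil,\quad q=\lfloor d/t\rfloor,\quad\theta=\frac{l^2t}q,\quad N=\lfloor\theta^{-\gamma}/3\rfloor.
\]
Then $\theta<1$ and $N\leq d^\gamma\leq2^t$. Take $t$ disjoint blocks of $q$ coordinates. Form $N$ sets, each by picking one coordinate from every block, with all choices uniform and independent.

Call a subfamily $W$ bad if $2\leq|W|\leq l$ and $c(W)\geq\gamma(|W|-1)$. Reveal the at most $lt$ choices for $W$ in order. Given the past, each repeats an earlier choice with probability at most $l/q$, and $c(W)$ is the number of repeats. So $c(W)\geq m$ with probability at most $\binom{lt}m(l/q)^m\leq\theta^m$. The expected number of bad subfamilies is therefore at most
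\[
\sum_{w\geq2}N^w\theta^{\gamma(w-1)}\leq N/2.
\]
Fix an outcome with at most $N/2$ bad subfamilies and delete a member of each. By Corollary \ref{dense:cor} what remains is $l$-safe, and it has $\Omega((d/\log^2d)^\gamma)$ members. Lemma \ref{signs:lem} now gives the lower bound, since $\gamma-1=s-\frac{2^s-1}{l-1}$.

For the upper bound we translate the argument of \cite{AHHM}. We claim that for $s\geq-1$, if a family has no $2^{s+1}$ pairwise disjoint members, then some set of at most $\sum_{i\leq s}\binom di$ points meets them all. This is trivial if $s=-1$ or $d=0$. Otherwise consider the members which fix the last coordinate to 0 and those which fix it to 1. One of these subfamilies, say the second, has no $2^s$ pairwise disjoint members. By induction it is met by $\sum_{i\leq s-1}\binom{d-1}i$ points. All other members can be restricted to the face $x_d=0$ without changing their intersection graph, so they are met by $\sum_{i\leq s}\binom{d-1}i$ points. Adding proves the claim. If there is no $K_k$, each of the points lies in at most $k-1$ members.
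\end{proof}

For Theorem \ref{exact:thm} we need the following lemma, which is proved in the appendix.

\begin{lemma}\label{safe:lem}
For $m\in\{2,3\}$ there is a $(2^{m-1}+1)$-safe family of $n$ sets of size $\lceil3\log d\rceil$ in $[d]$, where $d^m2^{-O(\sqrt{\log d\log\log d})}\leq n\leq d^m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{exact:thm}]
Since $R_d(k,l)$ is non-decreasing in $l$, it suffices to treat $l=3,5,14$. The first two cases follow from Lemmas \ref{signs:lem} and \ref{safe:lem}.

For $l=14$ let $d'=\lfloor d/2\rfloor$. Take the families $\mathcal A$ and $\mathcal B$ just constructed in $Q_{d'}$, with $k=d'$, for $l=3$ and $l=5$ respectively. There are at least $d^52^{-O(\sqrt{\log d\log\log d})}$ products $A\times B$ with $A\in\mathcal A$ and $B\in\mathcal B$, and each point lies in fewer than $d^2$ of them. If 14 products were pairwise disjoint, we could colour each pair by a factor in which it is disjoint. Since $R(3,5)=14$ \cite{GG}, this would give 3 pairwise disjoint members of $\mathcal A$ or 5 of $\mathcal B$. Now take $\lfloor k/d^2\rfloor$ copies of each product.
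\end{proof}

\section{Further Questions}

We have not determined the Ramsey exponent for every $l$. The first open cases are $9\leq l\leq13$.

\begin{q}
Is $R_d(k,l)=kd^{\,s-o(1)}$ for large $k$ whenever $2^s<l\leq2^{s+1}$?
\end{q}

By the proof of Theorem \ref{Rkl:thm}, a positive answer to the next question would settle this for all $l$ which are powers of 2.

\begin{q}
For $s\geq1$, must $2^s$ pairwise disjoint subcubes contain a subfamily $W$ with $|W|\geq2$ and $c(W)\geq s(|W|-1)$?
\end{q}

The analogue for affine subspaces is false, as the partition of $Q_3$ into $\{000,111\}$, $(0,1,*)$, $(1,*,0)$ and $(*,0,1)$ shows. So the method of Section 3 is not enough by itself.

In the Tur\'an problem it remains to find the leading constant inside the windows $n=\Theta(2^{d/k})$ and $n=\Theta(2^{d-d/k})$. Some special values in the first window are treated in \cite{JM}.

\section*{Appendix: Ramsey constructions for small $l$}

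We prove Lemma \ref{safe:lem}. The case $m=2$ is the Behrend type hypergraph of Erd\H os, Frankl and R\"odl \cite{EFR} which is used in \cite{MV}. The idea of using congruent copies of a rigid configuration of vectors comes from Gowers and Janzer \cite{GJ}. The new point is that, for $m=3$, a suitable configuration rules out five disjoint subcubes.

\begin{proof}[Proof of Lemma \ref{safe:lem}]
Let $t=\lceil3\log d\rceil$ and $T=8t^9$. We begin by choosing integers $a_1,\dots,a_t$. For the moment regard them as indeterminates. Given a proper colouring of the edges of $K_5$ with colours from $[t]$, write $a_{uv}=a_j$ when $uv$ has colour $j$. For $u\in\{1,2,3\}$ put $q_u(x)=(x-a_{u4})(x-a_{u5})$. Reading $u\pm1$ cyclically in $\{1,2,3\}$, consider the polynomial
\begin{equation}\label{poly:eq}
\prod_{u=1}^3q_u(a_{u,u+1})-\prod_{u=1}^3q_{u+1}(a_{u,u+1}).
\end{equation}
We claim that it is non-zero. One of $a_{14},a_{15}$, say $y$, differs from all of $a_{12},a_{13},a_{23}$. As the colouring is proper, $y$ is a root of at most two of the $q_u$. So for some $u$ it is a root of $q_u$ but not of $q_{u+1}$. Then $a_{u,u+1}-y$ divides the first product but not the second.

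There are at most $t^9$ polynomials (\ref{poly:eq}), each of degree 6. Their product with all the differences $a_i-a_j$ has degree less than $T$. So we can choose distinct $a_1,\dots,a_t\in[T]$ at which none of them vanishes. Let $p_j=(1,a_j,\dots,a_j^{m-1})\in\R^m$. Any $m$ of these vectors are independent.

Put
\[
D=\left\lceil\sqrt{\log d/\log\log d}\,\right\rceil,\qquad M=\left\lfloor(d/t)^{1/D}/(3T^2)\right\rfloor.
\]
Among the $D\times m$ matrices $Z$ with entries in $[M]$, let $Z_1,\dots,Z_n$ be those with the most popular value $\Gamma$ of $Z^{\top}Z$. Then
\[
d^m\geq n\geq M^{mD}/(DM^2)^9=d^m2^{-O(\sqrt{\log d\log\log d})}.
\]
Identify $[t]\times[3T^2M]^D$ with a subset of $[d]$, and let
\[
F(u)=\{(j,Z_up_j):j\in[t]\}.
\]
We call $j$ the type of the coordinate $(j,z)$. For $u\neq v$ let $V_{uv}=\ker(Z_u-Z_v)$, a proper subspace of $\R^m$. The sets $F(u)$ and $F(v)$ share a coordinate of type $j$ exactly when $p_j\in V_{uv}$. So they share at most $m-1$ coordinates.

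For distinct $u,v,w$ we have
\begin{equation}\label{triangle:eq}
V_{uv}\cap(V_{uw}+V_{vw})\subseteq V_{uw}.
\end{equation}
Indeed, let $x\in V_{uv}$ equal $y+z$, where $y\in V_{uw}$ and $z\in V_{vw}$. Then
\[
\langle Z_ux,Z_wx\rangle=\langle Z_ux,Z_uy\rangle+\langle Z_vx,Z_vz\rangle=x^{\top}\Gamma x=|Z_ux|^2=|Z_wx|^2,
\]
and so $Z_ux=Z_wx$. This has the following consequence.
\begin{quote}
$(*)$ If $|F(u)\cap F(v)|=m-1$, then for any other $w$ at least one of $F(w)\cap F(u)$ and $F(w)\cap F(v)$ is contained in $F(u)\cap F(v)$.
\end{quote}
For if the first is not, then $V_{uv}+V_{uw}=\R^m$, and (\ref{triangle:eq}) with the indices permuted gives $V_{vw}\subseteq V_{uv}$.

Let $m=2$ and suppose that three of our sets carry pairwise disjoint subcubes. Each pair shares exactly one coordinate, and by $(*)$ it is the same one for all pairs. Two of the subcubes agree there and hence intersect, a contradiction.

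Now let $m=3$ and suppose that five of our sets carry pairwise disjoint subcubes. Then $(*)$ gives two facts.
\begin{enumerate}
\item[(a)] If two of the five share two coordinates, then each of the five fixes at least one of these coordinates.
\item[(b)] No three of the five fix a coordinate to the same value.
\end{enumerate}
To see (b), suppose that $u,v,w$ agree at $\alpha$, and that $u,v$ disagree at $\beta$. By $(*)$ we may assume that $F(w)\cap F(u)\subseteq\{\alpha,\beta\}$. Then $w$ disagrees with $u$ at $\beta$. So $w$ agrees with $v$ at both of their shared coordinates, which is impossible.

Suppose first that some two of the five share two coordinates. By (a), one of these coordinates, say $\alpha$, is fixed by at least four of the subcubes. By (b) we may name the five so that $u,u'$ fix $\alpha$ to 0, $v,v'$ fix it to 1, and $w$ does not fix it. Let $u,u'$ disagree at $\beta$ and let $v,v'$ disagree at $\beta'$. By (a), $w$ fixes $\beta$ and $\beta'$. We may assume that it agrees with $u$ at $\beta$ and with $v$ at $\beta'$. So it disagrees with $u$ at some $\eta\notin\{\alpha,\beta\}$, and with $v$ at some $\eta'\notin\{\alpha,\beta'\}$.

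Applying $(*)$ to $u,u'$ gives $F(w)\cap F(u')=\{\beta\}$. Applying (a) to $v,w$ shows that $u'$ fixes $\beta'$ or $\eta'$. Hence $\beta\in\{\beta',\eta'\}\subseteq F(v)$. By symmetry $\beta'\in F(u)$. Since $u,v$ share at most two coordinates, $\beta=\beta'$ and $F(u)\cap F(v)=\{\alpha,\beta\}$. Now $\eta$ and $\eta'$ contradict $(*)$.

So each pair shares exactly one coordinate, and disagrees there. Label the five subcubes $1,\dots,5$. The ten shared coordinates are distinct, so their types colour $K_5$ properly. Write $p_{uv}=p_j$ when $uv$ has colour $j$. We claim that the ten equations
\begin{equation}\label{pins:eq}
\langle z_u-z_v,p_{uv}\rangle=0
\end{equation}
in the unknowns $z_1,\dots,z_5\in\R^3$ are independent. A dependency would consist of numbers $\lambda_{uv}=-\lambda_{vu}$, not all zero, with $\sum_{v\neq u}\lambda_{uv}p_{uv}=0$ for each $u$. Any three of the four vectors in such a sum are independent, so every $\lambda_{uv}$ would be non-zero. For $u\in\{1,2,3\}$, taking the inner product with the coefficient vector of $q_u$ gives
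\[
\lambda_{u,u+1}q_u(a_{u,u+1})=\lambda_{u-1,u}q_u(a_{u-1,u}).
\]
Multiplying these three equations shows that (\ref{poly:eq}) vanishes, contrary to the choice of the $a_j$.

Thus the solutions of (\ref{pins:eq}) form a space of dimension 5. It contains the constant solutions, so those with $z_1=0$ form a space of dimension 2. Every row of the matrix $(Z_2-Z_1\mid\dots\mid Z_5-Z_1)$ is such a solution. Hence its column space $E$ has dimension at most 2, and there is a non-zero $x\in\R^3$ with $Z_1x$ orthogonal to $E$. For each $u$ we have $Z_ux-Z_1x\in E$ and $|Z_ux|=|Z_1x|$, so $Z_ux=Z_1x$.

Write $x$ in the basis $p_{12},p_{13},p_{23}$. By symmetry we may assume that the coefficient of $p_{12}$ is non-zero. Since $x\in V_{13}$, we get $p_{12}\in V_{13}+V_{23}$, and then $p_{12}\in V_{13}$ by (\ref{triangle:eq}). So subcubes 1 and 3 share two coordinates. This contradiction completes the proof.
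\end{proof}

\end{document}
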